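# On the $H^p$ property for complex vector fields in any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition for the solutions of a locally integrable planar vector field with $L^p$ boundary values to have traces bounded in $L^p$. The condition does not depend on $p$. It is also necessary and sufficient in every dimension for a class of vector fields that contains all locally solvable ones. As an application we determine, in every dimension, the real analytic vector fields that have this property along an open piece of the boundary.

## Introduction

Let $F$ be holomorphic in a rectangle $(-a,a)\times(0,b)$ and grow at most like a power of $1/y$ as $y\to0$. If its weak boundary value lies in $L^p$, $1\le p\le\infty$, the theory of Hardy spaces [Du] gives three conclusions on every smaller interval:

1. the $L^p$ norms of the traces $F(\cdot+iy)$ stay bounded as $y\to0$;
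2. the maximal function $\sup_{0<y<b/2}|F(x+iy)|$ belongs to $L^p$;
3. $F(x+iy)$ tends to the boundary value for almost every $x$.

When $p=1$ it is enough, by the theorem of F. and M. Riesz, that the boundary value be a measure.

Berhanu and Hounie [BH2, Theorem 3.1] proved that (1) holds for the continuous solutions of every smooth, locally solvable vector field in the plane. Statement (1) is now called the $H^p$ property. In [BH3] they extended their theorem to planar fields satisfying the one-sided Nirenberg–Treves condition $(\mathcal P^+)$, and studied the role of that condition for real analytic coefficients; see also [BCH, Chapter VI]. Hoepfner and Hounie [HH] treated $0<p\le1$ for real analytic planar fields satisfying $(\mathcal P^+)$. The F. and M. Riesz theorem for planar fields is the subject of [BH1] and [BH4]. In several variables there are $H^p$ extension theorems for CR functions on tubes [Bo], [HHS].

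In this paper we replace local solvability by a necessary and sufficient condition, and we remove the restriction to the plane. For a planar field with first integral $x+i\varphi(x,t)$, our main result, Theorem 3.1, says that the $H^p$ property holds at the origin if and only if the following is true:

> For every small $T>0$ there is $\epsilon>0$ such that, for $|x|<\epsilon$, both extreme values of $\varphi(x,\cdot)$ on $[0,T]$ are attained on $\{0\}\cup[\epsilon,T]$.

Local solvability requires $\varphi(x,\cdot)$ to be monotone, whereas this condition allows it to oscillate infinitely often.

Theorem 3.1 holds in $\mathbb R^{n+1}$ for all locally integrable fields of *rank one*, a class that contains every field satisfying $(\mathcal P^+)$. The same condition gives (2), (3), the F. and M. Riesz theorem and a result for $0<p<1$ (Theorem 3.2). In particular, the theorem of [BH2] extends to every dimension (Corollary 5.1). For real analytic fields, rank one is itself necessary for the property to hold along an open piece of the boundary, and our condition becomes a sign condition (Theorem 6.1). We do not obtain a characterization for smooth fields of higher rank, or for fields that are not locally integrable.

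From [BH2] we take the existence of traces and the idea of passing, by the Baouendi–Treves formula [BT], to holomorphic functions between two graphs. The use of two-dimensional orbits is classical in the study of condition $(\mathcal P)$; see [NT] and [BCH, Chapter IV]. In place of the Hardy classes of the region between the graphs we use a scale invariant pointwise estimate, which can be summed over a Whitney covering. Necessity comes from peak solutions built by summing a rational function along the orbits.

Section 1 contains the definitions and Section 2 the planar estimate. Sections 3 and 4 prove the two directions of the main theorem. Sections 5 and 6 treat locally solvable and real analytic fields.

## 1. Vector fields of rank one and their heights

Write $B_r=\{x\in\mathbb R^n:|x|<r\}$, $Q(r,T)=B_r\times(0,T)$, and $z^2=\sum z_j^2$ for $z\in\mathbb C^n$. Let $L=\partial_t+a(x,t)\cdot\partial_x$ be smooth up to $t=0$ near the origin of $\mathbb R^n\times[0,\infty)$.

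A *tempered solution* is a continuous weak solution of $Lf=0$ in some $Q(r,r)$ such that $\|f(\cdot,t)\|_{L^1(B_r)}=O(t^{-N})$ for some $N$. By [BH2, Theorem 1.1], the traces $f(\cdot,t)$ then converge in $\mathcal D'(B_r)$ as $t\to0$ to a boundary value $bf$.

**Definition 1.1.** Let $1\le p\le\infty$. We say that $L$ has the *$H^p$ property at the origin* if every tempered solution with $bf\in L^p$ near the origin satisfies, for some $\epsilon>0$,
$$\sup_{0<t<\epsilon}\|f(\cdot,t)\|_{L^p(B_\epsilon)}<\infty .$$
When $p=\infty$ and $n\ge2$, we admit only solutions with $\|f(\cdot,t)\|_{L^\infty(B_r)}=O(t^{-N})$.

For $n=1$ these are the hypotheses of [BH2]. Example 5.1 shows that the last convention cannot be avoided.

The definition is invariant under changes of coordinates that preserve $t$. After straightening $\operatorname{Re}L$ we may therefore assume
$$L=\partial_t-i\,v(x,t)\cdot\partial_x,\qquad v\ \text{real}. \tag{1.1}$$
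The field is *locally integrable* if there is a $\mathbb C^n$-valued function $Z$, smooth up to $t=0$, with $LZ=0$ and $Z_x(0,0)$ invertible. We normalize $Z$ and choose $R_0,T_0$ so that
$$|Z_x-I|\le 1/100\quad\text{on }\overline{Q(R_0,T_0)} .$$

We say that $L$ has *rank one* if, after shrinking $R_0$ and $T_0$, the vectors $v(x,t)$, $0\le t\le T_0$, span at most a line for each $x\in B_{R_0}$. This is no restriction when $n=1$.

Assume that $L$ is locally integrable and has rank one. Put
$$\rho(x)=\max_{0\le t\le T_0}|v(x,t)|,\qquad \Omega=\{x\in B_{R_0}:\rho(x)>0\}.$$
The function $\rho$ is Lipschitz, and $v$ spans a smooth line field on $\Omega$. Let $x(s)$ be a unit speed integral curve of this line field, and write $v(x(s),t)=\lambda(s,t)x'(s)$. Then $L$ is tangent to the *sheet* $\{(x(s),t)\}$, where it equals $\partial_t-i\lambda\partial_s$.

On the sheet let $\sigma$ be the principal square root of $Z_s^2$, so that $|\sigma-1|\le1/50$. Since $Z_t=i\lambda Z_s$,
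$$\sigma\sigma_t=Z_s\cdot(i\lambda Z_s)_s=\sigma\,(i\lambda\sigma)_s .$$
Hence there is a function $w(s,t)$, unique up to a constant, with
$$dw=\sigma\,(ds+i\lambda\,dt). \tag{1.2}$$
It satisfies $Lw=0$. We call the level curves of $\operatorname{Re}w$ *verticals*. Along them
$$\frac{ds}{dt}=\kappa\lambda,\qquad \frac{d}{dt}\operatorname{Im}w=\frac{|\sigma|^2}{\operatorname{Re}\sigma}\,\lambda,\qquad\text{where }\kappa=\frac{\operatorname{Im}\sigma}{\operatorname{Re}\sigma}. \tag{1.3}$$

The verticals are thus integral curves of $\partial_t+\kappa v\cdot\partial_x$. Here $\kappa v$ is a function of $(x,t,v)$ that is smooth for $v\ne0$ and homogeneous of degree one in $v$. So this field is Lipschitz on the whole cylinder if we set $\kappa v=0$ where $v=0$. Let $\gamma_x(t)$ be its integral curve starting at $(x,0)$. The maps $x\mapsto\gamma_x(t)$ are bi-Lipschitz, uniformly in $t$.

For $x\in\Omega$ define the *height*
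$$\eta_x(t)=\operatorname{Im}w(\gamma_x(t))-\operatorname{Im}w(x,0).$$
It changes sign when the orientation of the curve $x(s)$ is reversed. For $x\notin\Omega$ put $\eta_x=0$.

If $n=1$, then $w=Z+\text{const}$. In coordinates where $Z=x+i\varphi(x,t)$, the verticals are the lines $x=\text{const}$ and $\eta_x(t)=\varphi(x,t)-\varphi(x,0)$.

**Definition 1.2.** $L$ satisfies *condition* $(\mathcal H)$ if for every small $T>0$ there is $\epsilon\in(0,T)$ such that, for $|x|<\epsilon$, the maximum and the minimum of $\eta_x$ on $[0,T]$ are both attained on $\{0\}\cup[\epsilon,T]$.

The requirement is preserved when $\epsilon$ decreases or $T$ increases. So if $(\mathcal H)$ fails, the requirement fails for every small $T$.

## 2. The approximation formula and an estimate in the plane

We need the Baouendi–Treves formula [BT] with explicit conditions on the size of the cylinder. Its convergence in various function spaces was studied in [HM].

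Let $L=\partial_t+a\cdot\partial_x$ have first integrals $Z$ on $\overline{Q(3R,T)}$ with
$$|Z_x-I|\le1/10,\qquad |Z(x,t)-Z(x,t')|\le R/20. \tag{2.1}$$
Fix $\chi\in C_c^\infty(B_{3R})$ equal to $1$ on $B_{5R/2}$, and set
$$K_\tau(x,t;x',t')=(\tau/\pi)^{n/2}e^{-\tau(Z(x,t)-Z(x',t'))^2}\det Z_x(x',t'),$$
$$E_\tau f(x,t)=\int K_\tau(x,t;x',0)\chi(x')f(x',0)\,dx',$$
$$G_\tau f(x,t)=\int K_\tau(x,t;x',t)\chi(x')f(x',t)\,dx' .$$
The function $E_\tau f$ is an entire function of $Z$. By (2.1),
$$|K_\tau(x,t;x',t)|\le C\tau^{n/2}e^{-\tau|x-x'|^2/2}. \tag{2.2}$$
The substitution $x'=x+\tau^{-1/2}y$ shows that $G_\tau1\to1$ uniformly on $\overline{Q(2R,T)}$. So $G_\tau$ is an approximate identity in $x$, uniformly in $t$.

**Lemma 2.1.** *Let $f$ be a weak solution in $Q(3R,T)$ whose traces depend continuously on $t\in[0,T]$ in $\mathcal D'(B_{3R})$. Then $E_\tau f-G_\tau f\to0$ uniformly on $\overline{Q(2R,T)}$ as $\tau\to\infty$.*

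*Proof.* The function $J=\det Z_x$ satisfies $J_t+\operatorname{div}(aJ)=0$. Green's formula therefore gives
$$G_\tau f(x,t)-E_\tau f(x,t)=\int_0^t\big\langle f(\cdot,t'),\,K_\tau(x,t;\cdot,t')\,L\chi\big\rangle\,dt' .$$
On the support of the test function, $|x-x'|\ge R/2$. By (2.1), $Z(x,t)-Z(x',t')$ differs there from $x-x'$ by at most $|x-x'|/5$, so the real part of its square is at least $R^2/8$. The traces form a bounded set of distributions. Hence the integral is $O(\tau^Me^{-\tau R^2/8})$ for some $M$. ∎

In particular, suppose $n=1$ and $f$ is continuous on the closed rectangle. Then $f=F\circ Z$ on $\overline{Q(2R,T)}$, where $F$ is continuous on the image and holomorphic in its interior.

Let $\mathcal M$ denote the Hardy–Littlewood maximal operator on the line. The next lemma makes no assumption on the sign of $\phi_t$.

**Lemma 2.2.** *Let $C_1\ge1$, $N\in\mathbb N$, $r>0$ and $0<\theta\le1/2$. There are $T_1,C>0$, depending only on these numbers, with the following property. Let $T\le T_1$, and let $\phi$ be smooth and real on $[-6,6]\times[0,T]$, with*
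$$|\phi_\xi|\le1/10,\qquad|\phi_t|\le C_1,\qquad|\phi_{\xi\xi}(\xi,0)|\le C_1 .$$
*Let $u$ be a smooth solution of the vector field with first integral $w=\xi+i\phi(\xi,t)$. Suppose $|u(\cdot,T)|\le\Lambda$. Put $A=\iint t^N|u|\,d\xi\,dt$ and $u_0=u(\cdot,0)$, extended by zero. Then*
$$|u(\xi,t)|\le C\Big(\big[\mathcal M|u_0|^r(\xi)\big]^{1/r}+\Lambda+\Lambda^{1-\theta}A^\theta\Big)$$
*whenever $|\xi|\le1$ and $\phi(\xi,t)$ lies in the closed interval with endpoints $\phi(\xi,0)$ and $\phi(\xi,T)$.*

*Proof.* By homogeneity we may assume $\Lambda=1$; the case $\Lambda=0$ follows by a limit. Replacing $(\phi,u)$ by $(-\phi,\bar u)$ if necessary, we may assume $\phi(\xi,0)\le\phi(\xi,T)$ at the given point.

Fix a smooth $\psi\ge0$ with $\psi=0$ on $[-1,1]$ and $\psi(\pm3)=2$, and let $K=\max_{[-3,3]}\psi''$. Put $\delta=C_1T$. Choose $T_1$ so that
$$\delta\le1/10,\qquad 2\delta C_1\le1,\qquad K\delta^2\le\theta .$$
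By Lemma 2.1 with $R=2$, we have $u=F\circ w$ for $|\xi|\le4$. Define
$$d(\zeta)=\operatorname{Im}\zeta-\phi(\operatorname{Re}\zeta,0),\qquad S=\{|\operatorname{Re}\zeta|\le4,\ d\ge0\},$$
$$D=\{\zeta\in S:\operatorname{Im}\zeta\le\phi(\operatorname{Re}\zeta,T)\}.$$
The set $D$ lies in the image of $w$. Put $U=\max(1,|F|)$ on $D$ and $U=1$ on $S\setminus D$. Since $|F|\le1$ on the graph of $\phi(\cdot,T)$, the function $U$ is continuous on $S$, and $\log U$ is subharmonic in the interior. Moreover $U=1$ where $d\ge\delta$.

We work in the thin region $S'=\{|\operatorname{Re}\zeta|\le3,\ 0\le d\le\delta\}$. Let $\zeta\in S'$ with $d=d(\zeta)>0$, and let $\Delta$ be the disc of radius $d/2$ about $\zeta$. If $w(\xi',t')\in\Delta$, then $C_1t'\ge d/3$. The Jacobian of $w$ is $\phi_t$, so the mean value inequality and the area formula give
$$U(\zeta)\le1+Cd^{-2}\iint_{\Delta\cap D}|F|\le C(1+A)\,d^{-N-2}. \tag{2.3}$$

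Now introduce
$$\Pi(\zeta)=\big[(\zeta-w(3,0))(\zeta-w(-3,0))\big]^{N+2},\qquad \omega(\zeta)=\psi(\operatorname{Re}\zeta)-Kd(\zeta)^2,$$
$$W=U\,|\Pi|\,(1+A)^{-\omega}.$$
The Laplacian of $d^2$ is at least $2-2\delta C_1\ge1$ on $S'$, so $\omega$ is superharmonic. Hence $\log W$ and $W^r$ are subharmonic inside $S'$, and $W$ is continuous on $S'$. On the boundary of $S'$ we have three estimates.

- On the vertical sides, $\omega\ge1$ and $|\Pi|\le Cd^{N+2}$. So $W\le C$ by (2.3).
- On the top, $U=1$ and $\omega\ge-\theta$. So $W\le C(1+A)^\theta$.
- On the bottom, $\omega\ge0$. So $W\le C(1+|u_0|)$.

To majorize the bottom values we use the harmonic function
$$P(\zeta)=\int_{-4}^4\Big(\operatorname{Im}\frac{w_\xi(s,0)}{w(s,0)-\zeta}+C_1\Big)|u_0(s)|^r\,ds .$$
For $\zeta=w(\xi,0)+id$ with $d>0$,
$$\operatorname{Im}\frac{w_\xi(s,0)}{w(s,0)-\zeta}=\frac{d+\phi(\xi,0)-\phi(s,0)-\phi_\xi(s,0)(\xi-s)}{|w(s,0)-\zeta|^2}.$$
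The numerator differs from $d$ by at most $C_1(s-\xi)^2/2$. The denominator is at least $(s-\xi)^2$ and is within a factor $2$ of $(s-\xi)^2+d^2$. Thus the kernel of $P$ lies between
$$\frac12\,\frac d{(s-\xi)^2+d^2}\qquad\text{and}\qquad\frac{2d}{(s-\xi)^2+d^2}+2C_1 .$$
It follows that $0\le P(\zeta)\le C\mathcal M|u_0|^r(\xi)$. It also follows that the lower limit of $P$ at a bottom point $w(\xi,0)$ of $S'$ is at least $|u_0(\xi)|^r$.

The maximum principle now gives $W^r\le C(1+A)^{r\theta}+CP$ inside $S'$. Where $|\operatorname{Re}\zeta|\le1$ we have $|\Pi|\ge1$ and $\omega\le0$, so $U\le W$. This proves the estimate when $0<d<\delta$. The cases $d=0$ and $d=\delta$ are immediate. ∎

## 3. Condition $(\mathcal H)$ and the $H^p$ property

**Theorem 3.1.** *Let $L$ be a smooth, locally integrable vector field of rank one, in any dimension. In particular, $L$ may be any locally integrable planar field. The following are equivalent:*

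(a) *$L$ has the $H^p$ property at the origin for some $p\in[1,\infty]$;*

(b) *$L$ has the $H^p$ property at the origin for every $p\in[1,\infty]$;*

(c) *$L$ satisfies $(\mathcal H)$.*

The implication (c)$\Rightarrow$(b) is contained in the next theorem. We write $h^p$ for Goldberg's local Hardy space [G].

**Theorem 3.2.** *Let $L$ be as in Theorem 3.1 and satisfy $(\mathcal H)$. Let $0<p\le\infty$, and let $f$ be a tempered solution, with the convention of Definition 1.1 when $p=\infty$. Assume that near the origin $bf$ is in $L^p$ if $p>1$, is a finite measure if $p=1$, and is in $h^p$ if $p<1$. Then, for some $T,\epsilon>0$,*
$$f^*(x)=\sup_{0<t\le T}|f(\gamma_x(t))|\quad\text{belongs to }L^p(B_\epsilon),$$
*and the traces $f(\cdot,t)$ are bounded in $L^p(B_{\epsilon/2})$ for small $t$.*

*If $1\le p<\infty$, then near the origin $bf\in L^p$, $f(\cdot,t)\to bf$ in $L^p$, and $f(\gamma_x(t))\to bf(x)$ for almost every $x$.*

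### A. Boxes

Fix $R\le R_0/4$. For $x_0\in\Omega\cap B_R$ put $\ell=c\rho(x_0)$, where $c>0$ is a small constant depending only on $L$ and $R$. Choose $t_0$ with $|v(x_0,t_0)|=\rho(x_0)$. If $c$ is small, then $B(x_0,10\ell)\subset B_{2R}$, and on this ball
$$\rho(x_0)/2\le|v(x,t_0)|\le\rho(x)\le2\rho(x_0). \tag{3.1}$$
The unit field $e=v(\cdot,t_0)/|v(\cdot,t_0)|$ satisfies $|De|\le C/\rho(x_0)$ there.

Let $s\mapsto\Psi(s,y)$ be the integral curve of $e$ starting at $x_0+y$, where $y\perp e(x_0)$. On the *box* $\{|s|\le8\ell,\ |y|\le\ell\}$, the differential of $\Psi$ is within $O(c)$ of a fixed isometry. We fix $c$ so small that $\Psi$ is bi-Lipschitz on the box with constant $2$, and maps the part $|s|\le\ell/2$ onto a set containing $B(x_0,\ell/4)$. The image of the box lies in $\overline{B(x_0,9\ell)}$.

On each sheet $y=\text{const}$, normalize $w$ by $w(0,y,0)=0$. By (1.2),
$$|w_s-1|\le1/50,\qquad|w_t|\le C\ell,\qquad|w_{ss}|\le C/\ell,$$
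with $C$ independent of $x_0$ and $y$. Let $T$ be small, again independently of $x_0$ and $y$. Then $\xi=\operatorname{Re}w/\ell$ and $t$ are coordinates on the sheet, with range containing $[-6,6]\times[0,T]$. In these coordinates $w/\ell=\xi+i\phi(\xi,t)$ satisfies the hypotheses of Lemma 2.2 with a fixed $C_1$.

If $n=1$, the field $e=1$ is defined everywhere. We then use a single box, with $x_0=0$, $\ell=R/10$ and $w=Z-Z(0,0)$. The same bounds on $w$ hold.

### B. An a priori estimate

**Lemma 3.3.** *Assume $(\mathcal H)$. Fix $R$ as above, $N\in\mathbb N$ and $0<p\le\infty$. Let $\theta=\min(1/2,1/p)$ if $p<\infty$, and $\theta=1/2$ if $p=\infty$. For every small $T$ there are $\epsilon\in(0,T)$ and $C$ such that each solution $u\in C^\infty(\overline{Q(2R,T)})$ satisfies*
$$\|u^*\|_{L^p(B_\epsilon)}\le C\big(\|u(\cdot,0)\|_{L^p(B_{2R})}+\Lambda+\Lambda^{1-\theta}A^\theta\big). \tag{3.2}$$
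*Here*
$$\Lambda=\max_{\overline{B_{2R}}\times[\epsilon,T]}|u|,\qquad A=\iint_{Q(2R,T)}t^N|u|\,dx\,dt,$$
*except that $A=\sup t^N|u|$ when $p=\infty$ and $n\ge2$.*

*Proof.* Take $\epsilon<R/40$ from $(\mathcal H)$, and write $u_0=u(\cdot,0)$. Consider a box and a point $x=\Psi(s,y)\in B(x_0,\ell/4)\cap B_\epsilon$. Its vertical is a line $\xi=\xi_0$ with $|\xi_0|\le1$.

The set $\phi(\xi_0,[\epsilon,T])$ is an interval containing $\phi(\xi_0,T)$. By $(\mathcal H)$, every value $\phi(\xi_0,t)$ either belongs to this interval or lies between $\phi(\xi_0,0)$ and $\phi(\xi_0,T)$. In the first case $|u(\gamma_x(t))|\le\Lambda$, because $u$ factors through $w$ on the sheet. In the second case Lemma 2.2 applies. Since $\ell\xi$ and $s$ are uniformly bi-Lipschitz equivalent, we obtain
$$u^*(x)\le C\Big(\big[\mathcal M|u_0\circ\Psi(\cdot,y)|^r(s)\big]^{1/r}+\Lambda+\Lambda^{1-\theta}A(y)^\theta\Big). \tag{3.3}$$
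Here $u_0\circ\Psi$ is extended by zero outside the box, and
$$A(y)=\frac1\ell\int_0^T\!\!\int_{|s|\le8\ell}t^N|u(\Psi(s,y),t)|\,ds\,dt .$$
If $n\geq 2$ and $x\notin\Omega$, then $u(x,\cdot)$ is constant and $u^*(x)=|u_0(x)|$.

For $p=\infty$ take $r=1$. Then $A(y)\le CA$, both for $n\ge2$ and for the single box used when $n=1$. This gives (3.2).

For $p<\infty$ take $r=p/2$, and let $B'=B(x_0,9\ell)$. Raise (3.3) to the power $p$ and integrate. The $L^2$ boundedness of $\mathcal M$ and Hölder's inequality, which applies since $\theta p\le1$, give
$$\int_{B(x_0,\ell/4)\cap B_\epsilon}(u^*)^p\le C\int_{B'}|u_0|^p+C\Lambda^p\ell^n+C\Lambda^{(1-\theta)p}\,\ell^{\,n(1-\theta p)}\Big(\int_0^T\!\!\int_{B'}t^N|u|\Big)^{\theta p}.$$
This finishes the proof when $n=1$.

When $n\ge2$, Vitali's lemma provides points $x_j\in\Omega\cap B_\epsilon$ such that the balls $B(x_j,\ell_j/20)$ are disjoint and the balls $B(x_j,\ell_j/4)$ cover $\Omega\cap B_\epsilon$. By (3.1), those balls $B(x_j,9\ell_j)$ that contain a given point have comparable radii. They therefore have bounded overlap. Also $\sum\ell_j^n\le C$. Summing over $j$ and applying Hölder's inequality to the last term gives (3.2). ∎

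### C. Proof of Theorem 3.2

Choose $R$ so that the hypotheses on $f$ and $bf$ hold over $B_{4R}$. Choose $T$ so small that (2.1) and Lemma 3.3 hold. Put $u_\tau=E_\tau f$, with $f(\cdot,0)=bf$.

By Lemma 2.1 and (2.2), $u_\tau\to f$ uniformly on compact subsets of $\overline{B_{2R}}\times(0,T]$. For $q=1,\infty$, all large $\tau$ and all $t\in(0,T]$, we also have
$$\|u_\tau(\cdot,t)\|_{L^q(B_{2R})}\le C\|f(\cdot,t)\|_{L^q(B_{3R})}+1 .$$
Hence the quantities $\Lambda$ and $A$ associated with $u_\tau$ stay bounded.

The norms $\|u_\tau(\cdot,0)\|_{L^p(B_{2R})}$ stay bounded too. For $p\ge1$ this follows from (2.2). For $p<1$, multiply the kernel by a fixed cutoff in $x'$ equal to $1$ on the support of $\chi$. It then has the form $\tau^{n/2}\Phi_{x,\tau}(\sqrt\tau(x-x'))$, where $\Phi_{x,\tau}$ stays in a bounded subset of the Schwartz space for $\tau\ge1$. So $|u_\tau(\cdot,0)|$ is dominated by a multiple of the local grand maximal function of $\chi\,bf$, which is in $L^p$ by [G].

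Since $f^*\le\liminf u_\tau^*$, (3.2) and Fatou's lemma give $f^*\in L^p(B_\epsilon)$. As the flow $\gamma$ is bi-Lipschitz,
$$\|f(\cdot,t)\|_{L^p(B_{\epsilon/2})}\le C\|f^*\|_{L^p(B_\epsilon)}\quad\text{for small }t .$$
When $p=1$, the same change of variables shows that the traces are uniformly integrable on $B_{\epsilon/2}$. Their weak limit $bf$ is therefore an integrable function there.

Finally let $1\le p<\infty$, and shrink $R$ so that $bf\in L^p(B_{4R})$. Apply (3.2) to $u_{\tau'}-u_\tau$, let $\tau'\to\infty$, and then let $\tau\to\infty$. The norm of the boundary values and $\Lambda$ tend to zero, while $A$ stays bounded. Thus
$$\|(f-u_\tau)^*\|_{L^p(B_\epsilon)}\to0 .$$
Each $u_\tau$ is continuous up to $t=0$, and $u_\tau(\cdot,0)\to bf$ in $L^p$. Convergence of the traces in norm follows. Convergence almost everywhere follows from
$$\limsup_{t\to0}|f(\gamma_x(t))-bf(x)|\le(f-u_\tau)^*(x)+|u_\tau(x,0)-bf(x)| .\qquad∎$$

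## 4. End of the proof of Theorem 3.1

The implication (b)$\Rightarrow$(a) is trivial, so it remains to prove (a)$\Rightarrow$(c). This follows from Lemmas 4.1 and 4.2.

### A. Peak solutions and unbounded traces

In this subsection $L$ is any smooth field of the form (1.1). We say that $L$ *has peaks at the origin* if there is a closed cylinder $X=\overline{Q(R,T)}$ with the following property. For every small $\epsilon>0$ there is a solution $u\in C^\infty(X)$ with
$$\max_X|u|>\max_{X\setminus Q(\epsilon,\epsilon)}|u| .$$
Note that $X\setminus Q(\epsilon,\epsilon)$ contains the whole face $t=0$.

**Lemma 4.1.** *Suppose that $L$ has peaks at the origin, and let $1\le p\le\infty$. Then there is a solution $f\in C^\infty(Q(R,T))$ with*
$$bf\in C^\infty(B_R),\qquad\|f(\cdot,t)\|_{L^p(B_R)}=O(\log(1/t)),$$
*such that $\sup_{0<t<\epsilon}\|f(\cdot,t)\|_{L^p(B_\epsilon)}=\infty$ for every small $\epsilon>0$.*

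*Proof.* We choose numbers $\epsilon_k\le2^{-k}$ and solutions $g_k$ inductively, starting from a small $\epsilon_1$. Given $\epsilon_k$, put $X_k=X\setminus Q(\epsilon_k,\epsilon_k)$. Take a solution $u$ with $\max_{X_k}|u|<1<\max_X|u|$.

As $m\to\infty$, all derivatives of $u^m$ tend to zero uniformly on $X_k$, while $\max_t\|u^m(\cdot,t)\|_{L^p(B_R)}\to\infty$. So a suitable multiple $g_k$ of a power of $u$ satisfies
$$\max_t\|g_k(\cdot,t)\|_{L^p(B_R)}=k,\qquad|\partial^\alpha g_k|\le2^{-k-1}\ \text{ on }X_k\quad(|\alpha|\le k).$$
Choose $\epsilon_{k+1}\le\epsilon_k/2$ so that $|g_k|\le2^{-k}$ for $t\le\epsilon_{k+1}$. Then $|g_k|\le2^{-k}$ outside $B_{\epsilon_k}\times(\epsilon_{k+1},\epsilon_k)$.

The series $f=\sum g_k$ converges in $C^\infty$ for $t>0$, and $|f-g_k|\le1$ for $\epsilon_{k+1}\le t\le\epsilon_k$. For these $t$ we get $\|f(\cdot,t)\|_{L^p(B_R)}\le k+C$, which gives the logarithmic bound. For large $k$ there is also $t_k\in(\epsilon_{k+1},\epsilon_k)$ with
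$$\|f(\cdot,t_k)\|_{L^p(B_{\epsilon_k})}\ge k-C .$$

Finally, $\|g_k\|_{L^1(X)}\le Ck2^{-k}$, so the series converges in $L^1(X)$. Let $\psi$ be smooth, vanishing near $|x|=R$ and near $t=T$. Green's formula
$$\langle bg,\psi(\cdot,0)\rangle=-\iint_X g\,\big(\psi_t-i\operatorname{div}(v\psi)\big)\,dx\,dt$$
holds for $g=f$ and for each $g=g_k$. Hence $bf=\sum g_k(\cdot,0)$, which is smooth. ∎

### B. Construction of peak solutions

**Lemma 4.2.** *If $L$ is locally integrable of rank one and $(\mathcal H)$ fails, then $L$ has peaks at the origin.*

*Proof.* Take $R=R_0/4$, and use boxes with $\ell=c\rho(x_0)$ in every dimension. Let $s_y(t)$ be the $s$-coordinate of the vertical that starts at $\Psi(0,y)$. By (1.3), $|s_y(t)|\le C\ell t$, and also $|s_y(t)|\le C_0t$ with $C_0=\max|v|$. Fix $T$ so small that (2.1) holds, that $|s_y(t)|\le\ell/2$ on $[0,T]$ in every box, and that the requirement in $(\mathcal H)$ fails for $T$.

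Let $\epsilon>0$ be small. Reversing an orientation if necessary, we find $x_0\in\Omega\cap B_\epsilon$, $t_*\in(0,\epsilon)$ and $\beta>0$ with
$$m:=\max_{[0,T]}\eta_{x_0}=\eta_{x_0}(t_*),\qquad\eta_{x_0}\le m-\beta\ \text{ on }\{0\}\cup[\epsilon,T].$$
Consider the box centered at $x_0$, with this orientation. For $|y|<\ell$, prolong $s\mapsto\Psi(s,y)$ to a maximal unit speed integral curve of the line field in $\Omega$. These curves may be periodic or recurrent. Prolong $w(s,y,t)$ by (1.2). The prolonged map $\Psi$ is a local diffeomorphism, and $|w_s-1|\le1/50$ everywhere.

*Step 1: a function with a pole above the highest point.* Let $0<\nu<\min(\epsilon,\ell)$. Choose a continuous $\psi(y)$ with $0\le\psi\le1$ and $\psi(0)=1$. Take its support inside $|y|<\nu$, and so small that $|\eta_{x_0+y}-\eta_{x_0}|\le\nu/2$ on $[0,T]$ for $y\in\operatorname{supp}\psi$. Define
$$g(s,y,t)=\frac{\nu^2\psi(y)}{\big(w(s,y,t)-i(m+\nu)\big)^2}.$$
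The value $w(s,y,t)$ differs from $i\eta_{x_0+y}(t)+s-s_y(t)$ by at most $|s-s_y(t)|/50$. Therefore
$$|g(s,y,t)|\le\frac{4\nu^2}{\big(\nu/2+m-\eta_{x_0}(t)+|s-s_y(t)|\big)^2}. \tag{4.1}$$

*Step 2: summation along the orbits.* Set
$$u(x,t)=\sum_{\Psi(s,y)=x}g(s,y,t),$$
where an empty sum is zero. Suppose that two pairs $(s,y)$ and $(s',y')$ in this sum have the same velocity $\partial_s\Psi$. Then $\Psi(s-s',y)=\Psi(0,y')$. Since $\Psi$ is injective on the box, either the pairs coincide or $|s-s'|>\ell$. Only two velocities are possible, so any $s$-interval of length $\ell$ contributes at most two terms.

Write $u=u_1+u_2$, where $u_1$ is the term with $|s|<\ell$; there is at most one. By (4.1),
$$|u_1|\le16,\qquad|u_2|\le C\nu^2/\ell^2 .$$
Thus $u$ is a bounded Borel function, continuous in $t$ for each $x$.

On every sheet, $u$ is a locally uniformly convergent sum of smooth solutions. Fubini's theorem in flow boxes gives $Lu=0$ weakly in $\Omega\times(0,T)$. To cross the zero set of $\rho$, use the Lipschitz cutoff $\chi_\delta=\min(1,(\rho/\delta-1)^+)$. Since $|v|\le\rho$, the function $L\chi_\delta$ is bounded independently of $\delta$. It vanishes almost everywhere outside $\{0<\rho\le2\delta\}$, whose measure tends to zero. Hence $L(\chi_\delta u)\to0$ in $L^1$, while $\chi_\delta u\to u$ boundedly. So $Lu=0$ weakly in $Q(3R,T)$, and the traces of $u$ are continuous in $\mathcal D'$ on $[0,T]$.

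*Step 3: size and regularization.* At $q=\gamma_{x_0}(t_*)$ the function $u_1$ is continuous and equals $-1$. For $t\in\{0\}\cup[\epsilon,T]$, (4.1) gives $|u_1|\le4\nu^2/\beta^2$.

If $t\le\epsilon$ and $|x|\ge(C_0+3)\epsilon$, then $|s|\ge|x|-2\epsilon$ in the term $u_1$. Hence $|s-s_y(t)|\ge\epsilon$ and $|u_1|\le4\nu^2/\epsilon^2$. Altogether,
$$|u|\le C'\nu^2\quad\text{outside }B_{(C_0+3)\epsilon}\times(0,\epsilon),$$
with $C'$ independent of $\nu$.

Put $\epsilon'=(C_0+4)\epsilon$ and $X=\overline{Q(2R,T)}$. Lemma 2.1 and (2.2) give
$$\limsup_{\tau\to\infty}\max_{X\setminus Q(\epsilon',\epsilon')}|E_\tau u|\le C''\nu^2,\qquad\liminf_{\tau\to\infty}|E_\tau u(q)|\ge1-C''\nu^2,$$
with $C''$ independent of $\nu$. For small $\nu$ and large $\tau$, the smooth solution $E_\tau u$ has the required peak. Since $\epsilon'$ is arbitrarily small, the lemma follows. ∎

This completes the proof of Theorem 3.1.

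## 5. Locally solvable vector fields in any dimension

The field (1.1) satisfies $(\mathcal P^+)$ if, for all $x$ near the origin and all $\xi\in\mathbb R^n$, the function $t\mapsto v(x,t)\cdot\xi$ does not change sign on a fixed interval $[0,T_0]$. Condition $(\mathcal P)$ is the same requirement on $[-T_0,T_0]$, and every locally solvable field satisfies it [NT]. We use the known theorem that a smooth field satisfying $(\mathcal P)$ near a point is locally integrable there ([T], [BCH]).

**Corollary 5.1.** *A smooth vector field in $\mathbb R^n\times[0,\infty)$ that satisfies $(\mathcal P^+)$ has the $H^p$ property at the origin for every $1\le p\le\infty$. All conclusions of Theorem 3.2 hold for it.*

*Proof.* Let $\vartheta(s)=e^{-1/s}$ for $s>0$ and $\vartheta(s)=0$ for $s\le0$. The field
$$\partial_s-i\vartheta'(s)\,v(x,\vartheta(s))\cdot\partial_x$$
is smooth and satisfies $(\mathcal P)$ near the origin, so it has first integrals $\tilde Z$. Put $Z(x,t)=\tilde Z(x,\vartheta^{-1}(t))$. All $x$-derivatives of $Z$ are continuous up to $t=0$. The equation $Z_t=iZ_xv$ then shows inductively that $Z$ is smooth up to $t=0$. So $L$ is locally integrable.

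By $(\mathcal P^+)$, the vectors $v(x,t)$, $0\le t\le T_0$, are nonnegative multiples of a single vector. Hence $L$ has rank one. On a sheet, each $\lambda(s,\cdot)$ is not identically zero and has one sign, and by continuity this sign does not depend on $s$. By (1.3) the heights are monotone, so $(\mathcal H)$ holds. ∎

**Example 5.1.** We justify the convention for $p=\infty$ in Definition 1.1. Let $L=\partial_t-i\partial_{x_1}$ in $\mathbb R^3$. By Runge's theorem there are polynomials $F_k$, $k\geq2$, with $|F_k(i/(2k))|\ge k$ and
$$|F_k(x_1+it)|\le2^{-k}\quad\text{for }|x_1|\le1,\ t\in\{0\}\cup[1/k,1].$$
Choose smooth bumps $0\le\psi_k\le1$ with disjoint supports and $\psi_k(1/k)=1$. Make them so narrow that $\|\psi_k\|_{L^1}\max_{|z|\le2}|F_k(z)|\le2^{-k}$. Then
$$f=\sum F_k(x_1+it)\,\psi_k(x_2)$$
is a continuous solution for $|x_1|<1$, $0<t<1$. Its traces are bounded in $L^1$ and $bf$ is continuous. Yet $f$ is unbounded in every neighborhood of the origin.

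## 6. Real analytic vector fields and examples

A real analytic field is locally integrable by the Cauchy–Kovalevskaya theorem, and it can be brought to the form (1.1) analytically.

**Theorem 6.1.** *Let $L$ be real analytic near the origin of $\mathbb R^{n+1}$, and let $1\le p\le\infty$.*

(i) *If $L$ has rank one, it has the $H^p$ property at the origin if and only if there is $r>0$ such that none of the heights $\eta_x$, $|x|<r$, changes sign on $[0,r]$.*

(ii) *If $L$ does not have rank one, the $H^p$ property fails on a dense open set of boundary points near the origin.*

*Consequently, $L$ has the $H^p$ property at every point of an open piece of the boundary if and only if, at each of these points, it has rank one and satisfies the sign condition in* (i).

*Proof.* Write $v=\sum_jv_j(x)t^j$.

(i) We first prove a compactness statement. The ideal of analytic germs at $x=0$ generated by the components of all the $v_j$ is generated by those with $j\le m$, for some $m$. By Krull's intersection theorem, the components of $v$ lie in the ideal that these generate among germs in $(x,t)$. After shrinking $R_0$ and $T_0$ we therefore have
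$$|\partial_t^iv(x,t)|\le C_i\sum_{j\le m}|v_j(x)|\qquad(i\ge0).$$
Taylor's formula of order $m$ on a short interval then shows that $\rho(x)$ is comparable to $\sum_{j\le m}|v_j(x)|$.

It follows that on the central sheet of the box centered at $x$, with $\ell=c\rho(x)$, the functions $\lambda/\ell$ and $\sigma$ have derivatives of each order in $(s/\ell,t)$ bounded independently of $x$. By (1.3), the functions $\eta_x/\rho(x)$, $x\in\Omega\cap B_R$, form a bounded family in $C^\infty$ on a fixed interval $[0,T_2]$.

Let $s(t)$ be the vertical through $x$, and put $g(t)=\lambda(s(t),t)$. Then
$$\lambda(0,t)=g(t)-\alpha(t)\int_0^t\kappa g,\qquad\alpha(t)=\int_0^1\lambda_s(\mu s(t),t)\,d\mu,$$
and $\alpha$ and $\kappa$ are bounded in $C^\infty$ uniformly in $x$. Since $|\partial_t^j\lambda(0,0)|=j!\,|v_j(x)|$, (1.3) gives
$$\rho(x)\le C\sum_{j\le m}|g^{(j)}(0)|\le C\sum_{j=1}^{m+1}|\eta_x^{(j)}(0)| .$$
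Hence every sequence $\eta_{x_k}/\rho(x_k)$ has a subsequence converging in $C^\infty$ to a function that vanishes at $0$ but is not flat there.

Assume the sign condition, and let $T\le\min(r,T_2)$. One extreme value of $\eta_x$ is attained at $t=0$. By compactness, $\max_{[0,T]}|\eta_x|\ge c_T\rho(x)$ with $c_T>0$. On the other hand $|\eta_x|\le C\epsilon\rho(x)$ on $[0,\epsilon]$. For small $\epsilon$ the other extreme value is therefore attained on $[\epsilon,T]$, and $(\mathcal H)$ holds.

Conversely, assume $(\mathcal H)$, and suppose that $x_k\to0$ and that $\eta_{x_k}$ changes sign on $[0,1/k]$. After passing to a subsequence and choosing orientations, $\eta_{x_k}/\rho(x_k)$ converges to a function that is positive on some interval $(0,T]$. Take $\epsilon$ from $(\mathcal H)$ for this $T$. For large $k$ we have $\eta_{x_k}>0$ on $[\epsilon,T]$, so $(\mathcal H)$ forces $\eta_{x_k}\ge0$ on $[0,T]$. This is a contradiction. Now (i) follows from Theorem 3.1.

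(ii) Let $k$ be the least index with $v_k\not\equiv0$. Since $L$ does not have rank one, there is a least $l>k$ with $v_k\wedge v_l\not\equiv0$. Consider any point of the dense open set where $v_k\wedge v_l\ne0$. Choose analytic $x$-coordinates centered there in which $v_k=(1,0,\dots,0)$ and the second component $v_l^{(2)}$ of $v_l$ is negative. The second component of $v$ is then $v_l^{(2)}(x)t^l+O(t^{l+1})$.

The first integrals with $Z(x,0)=x$ satisfy $Z=x+O(t^{k+1})$ and
$$\operatorname{Im}Z_1=\frac{t^{k+1}}{k+1}+O(t^{k+2}),\qquad\operatorname{Im}Z_2=v_l^{(2)}(x)\frac{t^{l+1}}{l+1}+O(t^{l+2}).$$
For $0<\delta<1$ let $u=\exp(-i\delta Z_1-iZ_2-\delta Z^2)$. On a small closed cylinder independent of $\delta$,
$$\delta(ct^{k+1}-|x|^2)-Ct^{l+1}\le\log|u|\le\delta(Ct^{k+1}-|x|^2)-ct^{l+1},$$
with $c,C>0$ independent of $\delta$. So $|u(0,t)|>1$ for very small $t>0$. Moreover, $|u|>1$ forces $0<t^{l-k}<C\delta/c$ and $|x|^2<Ct^{k+1}$. Letting $\delta\to0$, we see that $L$ has peaks at the chosen point. Lemma 4.1 finishes the proof. ∎

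**Example 6.1.** The planar field with first integral $Z=x+it(t-x)^2$ has nonnegative heights, so it has the $H^p$ property for every $p$. It does not satisfy $(\mathcal P^+)$, because $\varphi_t=(t-x)(3t-x)$. Thus, with Definition 1.1, one-sided local solvability is not necessary even for real analytic fields. For $Z=x+it(t-x)$ the heights change sign, and the property fails for every $p$.

**Example 6.2.** For $Z=x+ie^{-1/t}\sin(1/t)$ the heights change sign infinitely often. Their extreme values on $[0,T]$ are nonzero and do not depend on $x$, so $(\mathcal H)$ holds. The sign condition of Theorem 6.1 therefore cannot replace $(\mathcal H)$ for smooth fields.

**Remark.** By Lemma 4.1, the absence of peaks is necessary for the $H^p$ property of any smooth vector field. By Lemma 4.2 and Theorem 3.1, it is also sufficient for locally integrable fields of rank one. We do not know whether it is sufficient in higher rank, nor whether the $H^p$ property is then independent of $p$.

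## References

[BT] M. S. Baouendi and F. Treves, *A property of the functions and distributions annihilated by a locally integrable system of complex vector fields*, Ann. of Math. 113 (1981), 387–421.

[BCH] S. Berhanu, P. D. Cordaro and J. Hounie, *An Introduction to Involutive Structures*, Cambridge University Press, 2008.

[BH1] S. Berhanu and J. Hounie, *An F. and M. Riesz theorem for planar vector fields*, Math. Ann. 320 (2001), 463–485.

[BH2] S. Berhanu and J. Hounie, *On boundary properties of solutions of complex vector fields*, J. Funct. Anal. 192 (2002); arXiv:math/0109054. Theorem numbers refer to the arXiv version.

[BH3] S. Berhanu and J. Hounie, *On boundary regularity for one-sided locally solvable vector fields*, Indiana Univ. Math. J. 52 (2003).

[BH4] S. Berhanu and J. Hounie, *Traces and the F. and M. Riesz theorem for vector fields*, Ann. Inst. Fourier 53 (2003), 1425–1460.

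[Bo] A. Boggess, *The holomorphic extension of $H^p$-CR functions on tube submanifolds*, Proc. Amer. Math. Soc. 127 (1999), 1427–1435.

[Du] P. Duren, *Theory of $H^p$ Spaces*, Academic Press, 1970.

[G] D. Goldberg, *A local version of real Hardy spaces*, Duke Math. J. 46 (1979), 27–42.

[HH] G. Hoepfner and J. Hounie, *Locally solvable vector fields and Hardy spaces*, J. Funct. Anal. 247 (2007).

[HHS] G. Hoepfner, J. Hounie and L. A. Carvalho dos Santos, *On the extension of $h^p$-CR distributions defined on rough tubes*, Proc. Amer. Math. Soc. 140 (2012), 627–633.

[HM] J. Hounie and P. Malagutti, *On the convergence of the Baouendi–Treves approximation formula*, Comm. Partial Differential Equations 23 (1998).

[NT] L. Nirenberg and F. Treves, *Solvability of a first order linear partial differential equation*, Comm. Pure Appl. Math. 16 (1963), 331–351.

[T] F. Treves, *Hypo-Analytic Structures: Local Theory*, Princeton University Press, 1992.
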